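\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[centertableaux]{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\xvec}{\mathbf{x}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\ps}{ps}
\DeclareMathOperator{\Hess}{Hess}

\title[Chromatic symmetric functions and Betti numbers]
{Chromatic symmetric functions, Hessenberg Betti numbers and L-shaped boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the chromatic symmetric function of a unit interval graph does not
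determine its chromatic quasisymmetric function. In fact, there are arbitrarily
large families of connected regular semisimple Hessenberg varieties whose total
cohomologies are isomorphic as representations of the symmetric group, and whose
Poincar\'e polynomials are pairwise different. We also give an explicit pair of
graphs on $17$ vertices.

The result is sharp in two respects. The graphs have independence number three,
and there are no examples with independence number two. The Betti numbers differ in
their fourth moment, and we show that the lower moments always agree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background on chromatic quasisymmetric functions}

Stanley \cite{Stanley} attached a symmetric function $\X_G(\xvec)$ to every graph
$G$. For a unit interval graph, Shareshian and Wachs \cite{SW} refined it to a
symmetric function $\X_G(\xvec;q)$ with $\X_G(\xvec;1)=\X_G(\xvec)$. Such a graph
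also defines a regular semisimple Hessenberg variety $\Hess(G)$ \cite{DPS}, whose
cohomology carries Tymoczko's dot action of $S_n$ \cite{Tymoczko}. Brosnan and Chow
\cite{BC}, and independently Guay-Paquet \cite{GP16}, proved that
$\omega\X_G(\xvec;q)$ is the graded Frobenius characteristic of this action. Thus
$\X_G(\xvec)$ records the representation and forgets its grading.

The two functions have been studied side by side. Positivity of $\X_G(\xvec)$ in the
elementary basis is a theorem of Hikita \cite{Hikita}, and a proof of the graded
statement was recently announced in \cite{OpenAI}. This paper is about a more basic
matter, namely whether the grading carries any information of its own.

\begin{problem}\label{prob:main}
Let $G$ and $H$ be unit interval graphs with $\X_G(\xvec)=\X_H(\xvec)$. Does it
follow that $\X_G(\xvec;q)=\X_H(\xvec;q)$?
\end{problem}

We have not located this question in print, and we claim no credit for asking it.

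\subsection{Background on equal chromatic symmetric functions}

Constructions of graphs with equal chromatic symmetric functions appear in
\cite{OS,ACSZ}, among other places. For unit interval graphs, the earlier results
point towards a positive answer to Problem~\ref{prob:main}. The basic linear
relation, the modular law of \cite{GP13,OS}, has a $q$-analogue, and Abreu and Nigro
\cite{AN} showed that this analogue reduces every $\X_G(\xvec;q)$ to the case of
disjoint unions of complete graphs. If $G$ has independence number at most two, then
$\X_G(\xvec)$ is governed by the rook numbers of a Ferrers board \cite{SS}, and
$\X_G(\xvec;q)$ by the $q$-rook numbers \cite{AN,CMP}. The former determine the
latter \cite{GR}, so here the answer is indeed positive. This case includes Stanley's
original pair of five-vertex graphs with the same chromatic symmetric function.

\subsection{Main results}

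We settle Problem~\ref{prob:main} in the negative. Write $P_G(q)$ for the
Poincar\'e polynomial of $\Hess(G)$, which is one monomial coefficient of
$\X_G(\xvec;q)$. We prove the following.

\begin{itemize}
\item For every $k$ there are $k$ connected unit interval graphs of independence
number three with the same $\X_G(\xvec)$ and pairwise different $P_G(q)$. For
infinitely many $n$ there is such a family on $n$ vertices with
$k\geq 2^{(1-o(1))\log n/\log\log n}$. See Corollary~\ref{cor:many}.

\item The two Hessenberg functions
\begin{align*}
&(6,9,9,9,9,9,9,15,15,17,17,17,17,17,17,17,17),\\
&(8,8,10,10,10,11,11,11,11,17,17,17,17,17,17,17,17)
\end{align*}
give isomorphic ungraded representations of $S_{17}$ and different Betti numbers.
See Theorem~\ref{thm:17}.

\item Whenever $\X_G(\xvec)=\X_H(\xvec)$, the polynomial $P_G(q+1)-P_H(q+1)$ is
divisible by $q^4$. Theorem~\ref{thm:moment} expresses the coefficient of $q^4$ by a
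statistic on stable sets of size three.
\end{itemize}

The examples come from the integer solutions of $fg=2ab$. Diophantine coincidences
have been used before in this area, to construct trees on which a truncation of the
$U$-polynomial agrees \cite{AMZ}. None of our proofs relies on a computer.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:moment} gives a test for
$P_G\neq P_H$, and Section~\ref{sec:apex} gives a test for
$\X_G(\xvec)=\X_H(\xvec)$. In Section~\ref{sec:L} we construct graphs which pass
both. Section~\ref{sec:problems} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dotsc,n\}$. The symbol $(i,j]$ denotes the set of integers $k$
with $i<k\leq j$. The power-sum and monomial symmetric functions are $p_\mu$ and
$m_\mu$.

\subsection{Unit interval graphs}

\begin{definition}
A \emph{unit interval graph} is a graph $G$ on $[n]$ such that whenever $u<v<w$ and
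$uw$ is an edge, both $uv$ and $vw$ are edges.
\end{definition}

An induced subgraph, with the inherited order, is again a unit interval graph. Let
$\lambda_u$ be the number of vertices $v>u$ which are not adjacent to $u$. Then
$\lambda_1\geq\dotsb\geq\lambda_n$ and $0\leq\lambda_u\leq n-u$, and
\begin{equation}\label{eq:adjacent}
 u<v \text{ are adjacent if and only if } v\leq n-\lambda_u .
\end{equation}
Every such sequence $\lambda$ occurs. We call it the \emph{shape} of $G$, and we may
omit trailing zeros. The map $u\mapsto n-\lambda_u$ is the \emph{Hessenberg function}
of $G$.

The larger neighbors of $u$ form a clique of size
\[
 \delta(u)\coloneqq n-u-\lambda_u .
\]
By coloring the vertices in decreasing order, we see that the chromatic polynomial is
\begin{equation}\label{eq:chi}
 \chi_G(t)=\prod_{u=1}^n\bigl(t-\delta(u)\bigr).
\end{equation}
A \emph{stable triple} is a set $\tau$ of three pairwise non-adjacent vertices. Let
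$\mathcal T(G)$ be the set of stable triples, and put
$\delta(\tau)\coloneqq\sum_{u\in\tau}\delta(u)$.

\subsection{Chromatic quasisymmetric functions and Betti numbers}

For a coloring $\kappa:[n]\to\{1,2,\dotsc\}$, let $\asc(\kappa)$ count the edges $uv$
with $u<v$ and $\kappa(u)<\kappa(v)$. Then
\[
 \X_G(\xvec;q)\coloneqq\sum_{\kappa\text{ proper}}
 q^{\asc(\kappa)}x_{\kappa(1)}\dotsm x_{\kappa(n)},
 \qquad \X_G(\xvec)\coloneqq\X_G(\xvec;1).
\]
For a unit interval graph, $\X_G(\xvec;q)$ is symmetric in $\xvec$
\cite[Thm.~4.5]{SW}. If $G$ has $E$ edges, then reversing the order of a finite set
of colors gives
\begin{equation}\label{eq:palindromic}
 \X_G(\xvec;q)=q^{E}\,\X_G(\xvec;q^{-1}).
\end{equation}

We define $P_G(q)=\sum_k\beta_k(G)q^k$ as the coefficient of $x_1\dotsm x_n$ in
$\X_G(\xvec;q)$. It equals $n!$ times the coefficient of $p_1^n$.

The variety $\Hess(G)$ consists of the complete flags $V_\bullet$ in $\mathbb C^n$
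with $SV_u\subseteq V_{n-\lambda_u}$ for all $u$, where $S$ is a fixed matrix with
distinct eigenvalues. By \cite{DPS}, it has no odd cohomology and
$\dim H^{2k}(\Hess(G))=\beta_k(G)$. We use the geometry only to interpret our results.

\subsection{The principal specialization}

Let $\ps_y$ be the $\mathbb Q(q)$-algebra homomorphism on symmetric functions with
$\ps_y(p_k)=(1-y^k)/(1-q^k)$. For $y=q^t$ it is evaluation at
$(1,q,\dotsc,q^{t-1})$. The two statements in this subsection are known, and we
include their short proofs. See \cite{BCCOPS} for a study of such specializations.

\begin{lemma}\label{lem:ps}
For every unit interval graph $G$ on $[n]$,
\[
 \ps_y\X_G(\xvec;q)=\prod_{u=1}^n\frac{q^{\delta(u)}-y}{1-q}.
\]
\end{lemma}
\begin{proof}
Both sides are polynomials in $y$, so it suffices to take $y=q^t$ with $t\geq n$.
Color the vertices in decreasing order with colors from $[t]$. When we reach $u$, its
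larger neighbors use a set $C$ of $\delta(u)$ colors. If $u$ receives the $j$th
smallest color $c$ outside $C$, then it contributes $q$ to the power
\[
 (c-1)+\#\{c'\in C: c'>c\}=j-1+\delta(u).
\]
The sum over $1\leq j\leq t-\delta(u)$ is $(q^{\delta(u)}-q^t)/(1-q)$.
\end{proof}

The function $\X_G(\xvec)$ determines $\chi_G$. By \eqref{eq:chi}, it therefore
determines the multiset of the numbers $\delta(u)$, the number of edges, and
$\ps_y\X_G(\xvec;q)$.

\begin{proposition}[{Compare \cite{AN,CMP}}]\label{prop:abelian}
If $G$ has no stable triple and $\X_G(\xvec)=\X_H(\xvec)$, then
$\X_G(\xvec;q)=\X_H(\xvec;q)$.
\end{proposition}
\begin{proof}
No monomial of $\X_G(\xvec)$ is divisible by $x_1^3$, so $H$ has no stable triple
either. Hence $\X_G(\xvec;q)-\X_H(\xvec;q)$ is a linear combination of the
$m_{(2^j,1^{n-2j})}$. It vanishes at $(1,q,\dotsc,q^{t-1})$ for every $t$. At that
point $m_{(2^j,1^{n-2j})}$ is zero for $t<n-j$ and nonzero for $t=n-j$. By
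triangularity, all coefficients vanish.
\end{proof}

\section{Stable triples and the fourth moment}\label{sec:moment}

For a unit interval graph $G$, define
\[
 M(G)\coloneqq\sum_{\tau\in\mathcal T(G)}\delta(\tau)^2 .
\]

\begin{theorem}\label{thm:moment}
Let $G$ and $H$ be unit interval graphs on $n\geq3$ vertices with
$\X_G(\xvec)=\X_H(\xvec)$. Then
\begin{equation}\label{eq:moment}
 \sum_k k^j\bigl(\beta_k(G)-\beta_k(H)\bigr)=
 \begin{cases}
  0 & \text{if } 0\leq j\leq 3,\\
  -n!\,\bigl(M(G)-M(H)\bigr) & \text{if } j=4.
 \end{cases}
\end{equation}
Equivalently,
\[
 P_G(q+1)-P_H(q+1)\equiv-\frac{n!}{24}\bigl(M(G)-M(H)\bigr)\,q^4 \pmod{q^5}.
\]
\end{theorem}

\begin{proof}
The two graphs have the same number $E$ of edges. Put $q=e^\eps$ and write
\[
 D\coloneqq q^{-E/2}\bigl(\X_G(\xvec;q)-\X_H(\xvec;q)\bigr)
 =\sum_{\mu\vdash n}D_\mu\,p_\mu .
\]
Each $D_\mu$ vanishes at $\eps=0$, and it is an even function of $\eps$ by
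\eqref{eq:palindromic}. Hence
\begin{equation}\label{eq:order2}
 D_\mu=O(\eps^2)\quad\text{for all }\mu\vdash n .
\end{equation}
For $k=1,2,3$ we abbreviate $D_{(k,1^{n-k})}$ to $D_k$.

\medskip\noindent\emph{Step 1: comparing $D_1$, $D_2$ and $D_3$.}
By Lemma~\ref{lem:ps} we have $\ps_yD=0$. For fixed $y\neq1$, multiplication by
$(1-q)^n/(1-y)^n$ turns this into
\begin{equation}\label{eq:weights}
 \sum_{\mu\vdash n}D_\mu\prod_i w_{\mu_i}(y)=0,
 \qquad
 w_k(y)\coloneqq\frac{1-y^k}{(1-y)^k}\cdot\frac{(1-q)^k}{1-q^k}.
\end{equation}
Here $w_1(y)=1$ and $w_k(y)=O(\eps^{k-1})$.

Take $y=-1$. Then $w_k(-1)=0$ for even $k$, and
\[
 w_3(-1)=\frac{(1-q)^2}{4(1+q+q^2)}=\frac{\eps^2}{12}+O(\eps^3).
\]
A partition into odd parts other than $(1^n)$ and $(3,1^{n-3})$ has
$\sum_i(\mu_i-1)\geq4$. By \eqref{eq:order2}, it contributes $O(\eps^6)$ to
\eqref{eq:weights}. Therefore
\begin{equation}\label{eq:D1}
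 D_1=-\frac{\eps^2}{12}\,D_3+O(\eps^5),
\end{equation}
and in particular $D_1=O(\eps^4)$.

Now take $y=0$. Then \eqref{eq:weights} gives
$D_1+\frac{1-q}{1+q}D_2=O(\eps^4)$, so $D_2=O(\eps^3)$.

\medskip\noindent\emph{Step 2: computing $D_3$.}
For a symmetric function $f$, let $\partial f$ be the symmetric function obtained by
adjoining a variable $z$ and extracting the coefficient of $z^3$. We evaluate
$(1-q)^{n-3}\ps_0\partial D$ in two ways.

First, $\partial p_\mu$ is the coefficient of $z^3$ in
$\prod_i(p_{\mu_i}+z^{\mu_i})$. This is a sum of terms $p_\nu$ with $\nu\vdash n-3$.
The number $(1-q)^{n-3}\ps_0p_\nu$ equals $1$ for $\nu=(1^{n-3})$, and it is
$O(\eps)$ otherwise. By \eqref{eq:order2} and Step~1,
\begin{equation}\label{eq:first}
\begin{aligned}
 (1-q)^{n-3}\ps_0\partial D
 &=\binom n3D_1+(n-2)D_2+D_3+O(\eps^3)\\
 &=D_3+O(\eps^3).
\end{aligned}
\end{equation}

Second, by symmetry we may regard $z$ as the variable of the largest color. The
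vertices of that color form a stable triple $\tau$. An edge meeting $\tau$ is an
ascent exactly when its larger endpoint is in $\tau$. If there are $e(\tau)$ such
edges, then
\[
 \partial\X_G(\xvec;q)=\sum_{\tau\in\mathcal T(G)}q^{e(\tau)}\X_{G-\tau}(\xvec;q).
\]
The graph $G-\tau$ has $E-e(\tau)-\delta(\tau)$ edges. By Lemma~\ref{lem:ps} with
$y=0$, we get
$(1-q)^{n-3}\ps_0\partial\X_G(\xvec;q)=\sum_\tau q^{E-\delta(\tau)}$. Together with
\eqref{eq:first}, this gives
\[
 \sum_{\tau\in\mathcal T(G)}e^{\eps(E/2-\delta(\tau))}
 -\sum_{\tau\in\mathcal T(H)}e^{\eps(E/2-\delta(\tau))}
 =D_3+O(\eps^3).
\]
The right-hand side is $O(\eps^2)$. So $G$ and $H$ have the same number of stable
triples and the same value of $\sum_\tau\delta(\tau)$. Comparing the coefficients of
$\eps^2$ now shows that
\[
 D_3=\tfrac12\bigl(M(G)-M(H)\bigr)\eps^2+O(\eps^3).
\]

Finally, $P_G(q)-P_H(q)=n!\,q^{E/2}D_1$. By \eqref{eq:D1},
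\[
 P_G(e^\eps)-P_H(e^\eps)=-\frac{n!}{24}\bigl(M(G)-M(H)\bigr)\eps^4+O(\eps^5),
\]
which is equivalent to each form of the statement.
\end{proof}

\section{Graphs whose stable triples share a vertex}\label{sec:apex}

\subsection{Reduction to two polynomials}

Define
\[
 \Psi_G(t)\coloneqq\sum_{\tau\in\mathcal T(G)}t\,\chi_{G-\tau}(t-1).
\]
This polynomial counts the proper colorings with $t$ colors in which one color class
of size three has been marked.

\begin{lemma}\label{lem:two}
Let $G$ and $H$ be graphs on $n$ vertices, each having a vertex that lies in all of
its stable triples. Then $\X_G(\xvec)=\X_H(\xvec)$ if and only if $\chi_G=\chi_H$ and
$\Psi_G=\Psi_H$.
\end{lemma}
\begin{proof}
Such a graph has no stable set of size four, and no two disjoint stable triples. So
every partition of its vertices into stable sets has type $(2^j,1^{n-2j})$ or
$(3,2^j,1^{n-3-2j})$. Let $A_j$ and $B_j$ count the partitions of these two types.
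Up to positive factors depending only on the type, they are the monomial coefficients
of $\X_G(\xvec)$. With $(t)_k=t(t-1)\dotsm(t-k+1)$, we have
\[
 \Psi_G(t)=\sum_jB_j\,(t)_{n-2-j},
 \qquad
 \chi_G(t)-\Psi_G(t)=\sum_jA_j\,(t)_{n-j}.
\]
The lemma follows, as the polynomials $(t)_k$ are linearly independent.
\end{proof}

\subsection{Apex graphs}

\begin{definition}\label{def:apex}
Let $r\geq1$, and let $F=(F_1\geq\dotsb\geq F_\ell\geq0)$ be a sequence of integers.
An \emph{apex graph} with \emph{degree} $r$ and \emph{board} $F$ is a unit interval
graph on $[n]$ whose shape has the form
\[
 \lambda=(n-1-r,\ \lambda_2,\dotsc,\lambda_{r+1},\ F_1,\dotsc,F_\ell),
\]
where
\begin{equation}\label{eq:apex}
 n-1-r-\ell\geq\lambda_2\geq\dotsb\geq\lambda_{r+1}\geq F_1 .
\end{equation}
\end{definition}

Every sequence of this form satisfying \eqref{eq:apex} is a shape, since
$\lambda_u\leq n-1-r-\ell\leq n-u$ for $2\leq u\leq r+1+\ell$. By
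\eqref{eq:adjacent}, the neighbors of $1$ are $2,\dotsc,r+1$, and both
$(1,r+1+\ell]$ and $(r+1+\ell,n]$ are cliques. Hence every stable triple contains the
vertex $1$, and the stable triples are
\begin{equation}\label{eq:triples}
 \tau_{ij}\coloneqq\{1,\ r+1+i,\ n+1-j\},
 \qquad 1\leq i\leq\ell,\quad 1\leq j\leq F_i .
\end{equation}
The vertex $n+1-j$ lies in the second clique.

The main point of the next formula is that $\lambda_2,\dotsc,\lambda_{r+1}$ do not
appear in it. We shall use these parts to adjust $\chi_G$.

\begin{proposition}\label{prop:ratio}
Let $G$ be an apex graph on $[n]$ with degree $r$ and board $F$. Put $s=n-1-r-t$. Then
\begin{equation}\label{eq:ratio}
 \frac{\Psi_G(t)}{\chi_G(t)}
 =\frac1{t-r}\left(s+(\ell-s)\prod_{i=1}^{\ell}\frac{i+F_i-s-1}{i+F_i-s}\right).
\end{equation}
Furthermore,
\begin{equation}\label{eq:Mapex}
 M(G)=\sum_{i=1}^{\ell}\sum_{j=1}^{F_i}(n-1-i-j)^2 .
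\end{equation}
\end{proposition}
\begin{proof}
Put $c_i=i+F_i-s$ and $\pi_k=\prod_{i=1}^k(1-1/c_i)$. In \eqref{eq:chi}, the vertex
$1$ contributes the factor $t-r$, and the vertex $r+1+i$ contributes $c_i$.

Fix $\tau_{ij}=\{1,v,w\}$ with $v<w$, and let $k$ be the largest index with
$F_k\geq j$. We use \eqref{eq:chi} to find the factor which a remaining vertex $u$
contributes to $\chi_{G-\tau_{ij}}(t-1)$.
\begin{itemize}
\item If $1<u<v$, then $u$ is adjacent to $v$. It is not adjacent to $w$, because
$\lambda_u\geq F_i\geq j$. It loses one larger neighbor and contributes $t-\delta(u)$.
\item If $v<u\leq r+1+k$, then $u$ is not adjacent to $w$. It loses no larger neighbor
and contributes $t-\delta(u)-1$.
\item If $r+1+k<u<w$, then $u$ is adjacent to $w$ and contributes $t-\delta(u)$.
\item The vertices $u>w$ together contribute $(t-1)\dotsm(t-j+1)$. After
multiplication by $t$, this is $\prod_{u\geq w}(t-\delta(u))$.
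\end{itemize}
It follows that
\[
 \frac{t\,\chi_{G-\tau_{ij}}(t-1)}{\chi_G(t)}
 =\frac1{t-r}\cdot\frac1{c_i}\cdot\frac{\pi_k}{\pi_i}
 =\frac1{t-r}\left(\frac{\pi_k}{\pi_i}-\frac{\pi_k}{\pi_{i-1}}\right).
\]
For fixed $j$, the sum over $1\leq i\leq k$ telescopes to $(1-\pi_k)/(t-r)$. Set
$F_{\ell+1}=0$. Each $k$ arises from $F_k-F_{k+1}$ values of $j$, so
\[
 (t-r)\frac{\Psi_G(t)}{\chi_G(t)}=F_1-\sum_{k=1}^\ell(F_k-F_{k+1})\pi_k .
\]
Put $T_k=(k+F_{k+1}-s)\pi_k$. Then $T_{k-1}=(c_k-1)\pi_{k-1}=c_k\pi_k$, and hence
$T_{k-1}-T_k=(F_k-F_{k+1})\pi_k$. The right-hand side above is therefore
\[
 F_1-T_0+T_\ell=s+(\ell-s)\pi_\ell,
\]
which proves \eqref{eq:ratio}.

For the second formula, we compute
\[
 \delta(\tau_{ij})=r+(n-1-r-i-F_i)+(j-1)=n-1-i-(F_i+1-j).
\]
The substitution $j\mapsto F_i+1-j$ gives \eqref{eq:Mapex}.
\end{proof}

\section{The case of L-shaped boards}\label{sec:L}

\subsection{Half of a rectangle}

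Let $a,b,f,g$ be positive integers with
\begin{equation}\label{eq:half}
 fg=2ab \qquad\text{and}\qquad b\leq f\leq 2b .
\end{equation}
Then $a\leq g\leq2a$. Put
\[
 d\coloneqq f+g-a-b,
 \qquad
 F^{(f)}\coloneqq(\underbrace{g,\dotsc,g}_{f-b},\ \underbrace{g-a,\dotsc,g-a}_{b}).
\]
The board $F^{(f)}$ has $\ell=f$ rows, some of which may be empty. It is an
$f\times g$ rectangle from which a $b\times a$ corner, of exactly half the area, has
been removed.

\begin{example}\label{ex:boards}
For $a=6$ and $b=2$, the factorizations $24=2\cdot12=3\cdot8$ give
\[
 \ytableausetup{boxsize=0.8em}
 F^{(2)}=\ydiagram{6,6}\qquad\text{and}\qquad F^{(3)}=\ydiagram{8,2,2}
\]
with $d=6$ and $d=3$, respectively.
\end{example}

\begin{proposition}\label{prop:L}
Let $G$ be an apex graph on $n=2L+1$ vertices with degree $r=L-d$ and board
$F^{(f)}$. Then
\begin{equation}\label{eq:Lratio}
 \frac{\Psi_G(t)}{\chi_G(t)}=\frac{ab}{(t-L+a)(t-L+b)}
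\end{equation}
and
\begin{equation}\label{eq:LM}
 M(G)=\frac{ab}{3}\,(f+g)(3a+3b-f-g)+C,
\end{equation}
where $C$ depends only on $a$, $b$ and $n$.
\end{proposition}
\begin{proof}
Put $z=t-L$, so that $s=d-z$ and $t-r=z+d$. The product in \eqref{eq:ratio}
telescopes over each of the two groups of equal rows, and it equals
\[
 \frac{g-s}{d+a-s}\cdot\frac{d-s}{d+b-s}=\frac{(z+g-d)\,z}{(z+a)(z+b)} .
\]
So the expression in parentheses in \eqref{eq:ratio} is $N(z)/((z+a)(z+b))$, where
\[
 N(z)=(d-z)(z+a)(z+b)+z(z+f-d)(z+g-d).
\]
Since $f+g-d=a+b$, we have
\[
 (z+f-d)(z+g-d)=z^2+(a+b-d)z+fg-d(a+b).
\]
Expanding gives $N(z)=(fg-ab)z+abd$, which is $ab(z+d)$ by \eqref{eq:half}. The
factor $z+d$ cancels against $t-r$, and \eqref{eq:Lratio} follows.

To evaluate \eqref{eq:Mapex}, consider a $k\times l$ rectangle of cells $(i,j)$ on
which $n-1-i-j$ has mean $c$. The sum of $(n-1-i-j)^2$ over it is
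$kl\bigl(c^2+(k^2+l^2-2)/12\bigr)$. Put $\sigma=f+g$. The mean is $n-2-\sigma/2$ on
the $f\times g$ rectangle, and $n-2-\sigma+(a+b)/2$ on the removed corner. Since
$f^2+g^2=\sigma^2-4ab$, we obtain
\begin{align*}
 \frac{M(G)}{ab}
 &=2\Bigl(n-2-\frac\sigma2\Bigr)^2+\frac{\sigma^2-4ab-2}{6}\\
 &\qquad-\Bigl(n-2-\sigma+\frac{a+b}2\Bigr)^2-\frac{a^2+b^2-2}{12}.
\end{align*}
The terms involving $\sigma$ add up to $(a+b)\sigma-\sigma^2/3$. This proves
\eqref{eq:LM}.
\end{proof}

Thus \eqref{eq:Lratio} is independent of the factorization of $2ab$, while
\eqref{eq:LM} is not. It remains to make the chromatic polynomials agree.

\subsection{A pair on seventeen vertices}

\begin{theorem}\label{thm:17}
Let $G$ and $H$ be the unit interval graphs on $17$ vertices with shapes
\[
 (11,8,8,8,8,8,8,2,2)\qquad\text{and}\qquad(9,9,7,7,7,6,6,6,6),
\]
respectively. Then $\X_G(\xvec)=\X_H(\xvec)$ and $P_G(q)\neq P_H(q)$. In particular,
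$\X_G(\xvec;q)\neq\X_H(\xvec;q)$.
\end{theorem}
\begin{proof}
The sequences $(\delta(1),\dotsc,\delta(17))$ are
\begin{align*}
 G:&\quad(5,7,6,5,4,3,2,7,6,\ 7,6,5,4,3,2,1,0),\\
 H:&\quad(7,6,7,6,5,5,4,3,2,\ 7,6,5,4,3,2,1,0).
\end{align*}
They are rearrangements of each other, so $\chi_G=\chi_H$.

The graph $G$ is an apex graph with degree $5$ and board $(8,2,2)$.
Proposition~\ref{prop:L} applies with $(a,b,f,g)=(6,2,3,8)$, $d=3$ and $L=8$. It gives
\[
 \frac{\Psi_G(t)}{\chi_G(t)}=\frac{12}{(t-2)(t-6)} .
\]

In a stable triple $u<v<w$ of $H$, the vertex $v$ has both a smaller and a larger
non-neighbor. This forces $v=9$. So $\mathcal T(H)$ consists of the twelve sets
$\{u,9,w\}$ with $u\in\{1,2\}$ and $12\leq w\leq17$. For each of them, the values of
$\delta$ in $H-\tau$ are
\[
 (6,\ 6,5,4,4,3,2,\ 6,5,4,3,2,1,0).
\]
Adding $1$ to every entry and appending a $0$ gives the sequence of $H$ with one $6$
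and one $2$ deleted. Hence $t\,\chi_{H-\tau}(t-1)=\chi_H(t)/((t-2)(t-6))$, and
$\Psi_H=\Psi_G$. By Lemma~\ref{lem:two}, $\X_G(\xvec)=\X_H(\xvec)$.

Finally, the multisets of the values $\delta(\tau)$ are
\begin{align*}
 G:&\quad\{7,8,9,10,11,11,12,12,12,13,13,14\},\\
 H:&\quad\{8,9,9,10,10,11,11,12,12,13,13,14\}.
\end{align*}
So $M(G)=1502$ and $M(H)=1490$, and $P_G\neq P_H$ by Theorem~\ref{thm:moment}.
\end{proof}

\subsection{Large families}

\begin{theorem}\label{thm:family}
Let $a$ and $b$ be positive integers with $a\geq2b$. For each divisor $f$ of $2ab$
with $b\leq f\leq2b$, there is a connected unit interval graph $G_f$ on $16a-1$
vertices, with independence number three, such that
\begin{enumerate}
\item all the graphs $G_f$ have the same chromatic symmetric function, and
\item no three of the polynomials $P_{G_f}(q)$ coincide.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $L=8a-1$ and $n=2L+1$. Given $f$, let $g=2ab/f$, $d=f+g-a-b$ and $r=L-d$. Since
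$2b\leq\sqrt{2ab}$, the sum $f+g$ is a strictly decreasing function of $f$ for
$b\leq f\leq2b$. Its value at $f=b$ is $2a+b$, so $0\leq d\leq a$.

We construct $G_f$ as an apex graph with degree $r$ and board $F^{(f)}$. It is
convenient to describe the shape by the numbers
\[
 \xi_u\coloneqq u+\lambda_u-L-1=L-\delta(u).
\]
Those with $u\notin(1,r+1]$ are prescribed by Definition~\ref{def:apex}. They run
through the following sets.
\[
\begin{array}{l|l}
 \text{vertices} & \text{values of }\xi_u\\ \hline
 \text{the vertex }1 & \{d\}\\
 \text{the first $f-b$ rows of the board} & (a+b-f,\,a]\\
 \text{the last $b$ rows of the board} & (0,\,b]\\
 \text{the vertices }u>r+1+f & (a+b-g,\,b]\cup(b,\,L]
\end{array}
\]
Three of these sets depend on $f$, namely $\{d\}$, $(a+b-f,a]$ and $(a+b-g,b]$. Each
of the three is contained in $(-a,a]$. Remove them from the multiset consisting of
four copies of $(-a,a]$. What remains still contains every element of $(-a,a]$, and
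its size is
\[
 8a-1-(f-b)-(g-a)=L-d=r .
\]
List it in weakly increasing order as $\xi_2,\dotsc,\xi_{r+1}$, and put
$\lambda_u=L+1+\xi_u-u$ for $2\leq u\leq r+1$.

We check \eqref{eq:apex}. Consecutive terms of the list differ by $0$ or $1$, so
$\lambda_2\geq\dotsb\geq\lambda_{r+1}$. From $\xi_2=1-a$ and $g\geq b$ we get
\[
 \lambda_2=L-a\leq L+g-a-b=n-1-r-f .
\]
From $\xi_{r+1}=a$ and $f\geq b$ we get
\[
 \lambda_{r+1}=a+d=f+g-b\geq g\geq F^{(f)}_1 .
\]
So we have defined an apex graph $G_f$. Its board has $ab>0$ cells, so its
independence number is three. It is connected because $\delta(u)=L-\xi_u\geq1$ for all
$u<n$.

By construction, the multiset of all the $\xi_u$ consists of $(0,L]$ together with
four copies of $(-a,a]$. By \eqref{eq:chi}, $\chi_{G_f}$ does not depend on $f$. By
\eqref{eq:Lratio}, neither does $\Psi_{G_f}$. Lemma~\ref{lem:two} now gives (1).

By \eqref{eq:LM}, $M(G_f)$ is a quadratic polynomial in $f+g$, and $f+g$ determines
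$f$. So $M(G_f)$ takes no value more than twice, and (2) follows from
Theorem~\ref{thm:moment}.
\end{proof}

\begin{corollary}\label{cor:many}
For infinitely many $n$, there are at least $2^{(1-o(1))\log n/\log\log n}$ connected
unit interval graphs on $n$ vertices, all of independence number three, with the same
chromatic symmetric function and pairwise different Poincar\'e polynomials.
\end{corollary}
\begin{proof}
Let $a$ be the product of the first $j$ primes, and let $n=16a-1$. Each of the
$2^j-1$ proper divisors $f$ of $a$ satisfies $b\leq f\leq2b$ for some power of two
$b\leq a/2$. There are at most $\log_2a$ such powers, so one value of $b$ serves at
least $(2^j-1)/\log_2a$ divisors. For this $b$, Theorem~\ref{thm:family} gives at
least $(2^j-1)/(2\log_2a)$ different Poincar\'e polynomials. By the prime number
theorem, $\log a\sim j\log j$, and hence $j\sim\log n/\log\log n$.
\end{proof}

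\section{Further problems}\label{sec:problems}

Adding isolated vertices to the graphs in Theorem~\ref{thm:17} gives a negative
answer to Problem~\ref{prob:main} for every $n\geq17$. We do not know whether $17$ is
the smallest such $n$.

Theorem~\ref{thm:moment} shows that $\X_G(\xvec)$ determines the first three moments
of the Betti numbers. Its proof also shows that every pair we have separated is already
separated by the coefficient of $q^2$ in $\X_G(\xvec;q+1)$.

\begin{problem}
Is there an absolute constant $k$ such that $\X_G(\xvec;q+1)$ modulo $q^k$ determines
$\X_G(\xvec;q)$ among all unit interval graphs?
\end{problem}

\begin{problem}
Does $\X_G(\xvec;2)$ determine $\X_G(\xvec;q)$ among all unit interval graphs?
\end{problem}

\end{document}
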